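\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\bbt}{\mathbb T}
\newcommand{\Set}{\mathbf{Set}}
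\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Cati}{\mathbf{Cat}_\infty}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\un}{^{\mathrm u}}
\newcommand{\Dr}{\Delta_{\mathrm r}}
\newcommand{\wh}{\widehat}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Env}{Env}

\begin{document}

\title{The homotopy theory of generalized multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any accessible monad $T$ on a Grothendieck topos $\ce$, we construct an analogue of Joyal's model structure on the category $s_T\ce$ of $T$-simplicial objects. The monad need not be cartesian, and may be replaced by a simplicial object in monads. The fibrant objects are given by explicit filling conditions, and the weak equivalences between them are the fully faithful and essentially surjective maps. When $T$ is finitary and $\ce=\Set$, we show that every fibrant object embeds fully in a $T$-algebra in quasi-categories. It follows that Burroni's $T$-categories, interpreted homotopically for any monad on spaces preserving sifted colimits, are presented by one of these model categories. So are symmetric and non-symmetric $\infty$-operads, and many-sorted algebraic $\infty$-theories. We also prove a coherence theorem for representable objects.
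\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Burroni \cite{Bur} associated to each monad $T$ a notion of $T$-category, or generalized multicategory. This is a category-like structure $X$ in which the source of an arrow lies in $TX_0$ rather than in $X_0$. The identity monad gives categories and the free monoid monad gives multicategories. The free category monads on graphs and on reflexive graphs give virtual double categories and their unital variant; the second of these monads is not cartesian. Symmetric and cartesian multicategories fit the same pattern once $2$-monads are allowed \cite{CS}.

Fujii and Lack \cite{FL} showed that, whatever the monad $T$ on $\ce$, the $T$-categories embed by a nerve construction in a category $s_T\ce$ of $T$-simplicial objects, and that $s_T\ce$ is simplicially enriched. Much of the importance of the classical nerve comes from the fact that simplicial sets carry Joyal's model structure, and so contain a theory of $\infty$-categories. The purpose of this paper is to show that $T$-simplicial objects contain, in the same way, a theory of generalized $\infty$-multicategories.

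Several such theories are already known. There are the $\infty$-operads of Lurie \cite{HA}, the dendroidal model structure of Cisinski and Moerdijk \cite{CM}, and the virtual double $\infty$-categories of \cite{GH}. There are also general frameworks based on operator categories \cite{Bar} or on algebraic patterns \cite{BHS,BLR,Kern}. All of these start from a category of shapes, such as trees, or from a factorization system describing arities. We start from the monad alone, and impose no exactness condition on it. The closest earlier work is that of Haderi and \"Unl\"u \cite{HU}, who define quasi-operads as certain $T$-simplicial sets for the free monoid monad. They leave for future work a model structure, a comparison with Lurie's theory, a symmetric version, and the case of other monads. Horns of dimensions two and three in $T$-simplicial objects are used, for cartesian $T$ and for a different purpose, in \cite{FL2}.

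In Section~\ref{sec:simp} we recall $T$-simplicial objects, and extend the definition by letting the monad vary with the simplicial degree. This extension is what accommodates symmetries, diagonals, and higher homotopies between operations. For a general $T$ there are no representable $T$-simplicial objects to serve as cells, so we explain how to attach cells which live in a larger functor category.

Section~\ref{sec:quasi} introduces quasi-$T$-categories and reduces their combinatorics to that of quasi-categories. The first main result follows in Section~\ref{sec:model}. For every accessible simplicial monad $T$ on a Grothendieck topos, the quasi-$T$-categories are the fibrant objects of a model structure on $s_T\ce$, enriched over Joyal's (Theorem~\ref{thm:model}). A map between them is a weak equivalence just when it is fully faithful and essentially surjective (Theorem~\ref{thm:equivalences}).

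The rest of the paper identifies the resulting homotopy theory when $T$ is a finitary simplicial monad on $\Set$.

After studying $T$-algebras in quasi-categories in Section~\ref{sec:alg}, we prove the second main result, Theorem~\ref{thm:envelope}, in Section~\ref{sec:env}. Every quasi-$T$-category is, in a universal way, a full subobject of a $T$-algebra, and the homotopy theory of quasi-$T$-categories is an explicit localization of that of $T$-algebras with a chosen class of objects.

This description is easy to recognize elsewhere, and in Section~\ref{sec:comp} we use it three times. Theorem~\ref{thm:segal} shows that, for \emph{any} monad $\bbt$ on the $\infty$-category of spaces which preserves sifted colimits, complete Segal $\bbt$-spaces are presented by $T$-simplicial sets. For the identity monad this is the comparison of Joyal and Tierney \cite{JT}, on which the proof relies. Theorem~\ref{thm:operads} obtains symmetric and non-symmetric $\infty$-operads; in particular the quasi-operads of \cite{HU} model the latter. Theorem~\ref{thm:theories} obtains many-sorted algebraic $\infty$-theories.

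Lastly, in Section~\ref{sec:rep} we extend Hermida's coherence theorem \cite{Her} to this setting: by Theorem~\ref{thm:coherence}, a quasi-$T$-category with enough universal arrows is equivalent to a strict $T$-algebra.

The results have two limitations. The model structure applies to virtual double categories and their unital variant, but we prove no comparison theorem over toposes other than $\Set$. Also, the ultrafilter monad is not accessible, and so is not covered.

\section{$T$-simplicial objects}\label{sec:simp}

In this section and the next two, $\ce$ is a Grothendieck topos. We write $\Dr$ for the wide subcategory of $\Delta$ consisting of the maps which preserve the top element.

\begin{definition}
A \emph{simplicial monad} on $\ce$ is a simplicial object $T=(T_n)_{n\ge0}$ in the category of monads on $\ce$. It is \emph{accessible}, or \emph{finitary}, if each $T_n$ is so.
\end{definition}

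We fix an accessible simplicial monad $T$. It induces monads on $[\Delta\op,\ce]$ and on $[\Dr\op,\ce]$, both given by $(TZ)_n=T_nZ_n$, with unit $\eta$. By an \emph{algebra} we mean an algebra for the first of these. Colimits of algebras are formed degreewise, in the categories $\ce^{T_n}$.

A finitary simplicial monad on $\Set$ is the same as a simplicial algebraic theory. It is given by simplicial sets $T(k)$ of $k$-ary operations, with $T(k)_n=T_n\{1,\dots,k\}$, together with projections and substitution maps $T(k)\times T(l)^k\to T(l)$.

\begin{example}\label{ex:operad}
Any monad is a constant simplicial monad. Any operad $O$ in simplicial sets gives a finitary simplicial monad on $\Set$, with $T_nS=\coprod_k O(k)_n\times_{\Sigma_k}S^k$.
\end{example}

\begin{example}\label{ex:products}
Let $\Fin$ be a skeleton of finite sets. The category $(\Fin/k)\op$ is the free category with finite products on $k$ objects; its objects are the words in $k$ letters. Substitution of words makes the nerves of these categories into a simplicial algebraic theory. We write $\Pi$ for the corresponding simplicial monad.
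\end{example}

\begin{definition}\label{def:rooted}
A \emph{rooted object} $P$ consists of functors $P^+\colon\Dr\op\to\ce$ and $\wh P\colon\Delta\op\to\ce$, and a natural transformation from $P^+$ to the restriction $\wh P|$ of $\wh P$ to $\Dr\op$. We write $P_n$ for $P^+_n$, and speak of \emph{rooted sets} when $\ce=\Set$.

A \emph{rooted algebra} is a rooted object $X$ with an algebra structure on $\wh X$. It is a \emph{$T$-simplicial object} if the induced map $TX^+\to\wh X|$ is invertible. We write $s_T\ce$ for the full subcategory of rooted algebras consisting of the $T$-simplicial objects.
\end{definition}

Thus a $T$-simplicial object has objects $X_n$, with all the usual simplicial operators except that the last face has the form $d_n\colon X_n\to T_{n-1}X_{n-1}$. For constant $T$ we recover the category of \cite[Proposition~3.11]{FL}, up to equivalence. Apart from the ordering of the faces, $\wh X$ is then an almost free simplicial algebra in the sense of Miller \cite{Mil}, with chosen generators.

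The free rooted algebra on a rooted object $P$ is $FP=(P^+,T\wh P)$. Colimits of rooted algebras are formed separately in the two components. For a simplicial set $K$ we define $K\cdot P$ by taking, in degree $n$ of each component, the copower by $K_n$. When $P$ is a rooted algebra, the second copower is taken in $\ce^{T_n}$. These actions preserve colimits in each variable and commute with $F$. They give simplicial enrichments, with $\Map(P,Q)_m=\Hom(\Delta^m\cdot P,Q)$.

\begin{proposition}
The category $s_T\ce$ is locally presentable. It is closed in the category of rooted algebras under colimits and under each $K\cdot-$, and the inclusion has a right adjoint $R$. As a simplicially enriched category it has copowers and powers.
\end{proposition}

\begin{proof}
Rooted algebras are the algebras for an accessible monad on a functor category, so they form a locally presentable category. The subcategory $s_T\ce$ is the inverter of a natural transformation between functors which preserve colimits and commute with $K\cdot-$. It is therefore accessible \cite[Chapter~5]{MP} and closed under these constructions. The adjoint $R$ and the powers exist by the adjoint functor theorem.
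\end{proof}

For constant $T$ these are the copowers of \cite[Proposition~5.6]{FL}, and so the enrichment is the one studied there.

\begin{definition}
A map $g\colon P\to Q$ of rooted objects is \emph{admissible} if $\wh P|+_{P^+}Q^+\to\wh Q|$ is invertible. An \emph{attachment} of such a $g$ is a map of rooted algebras $X\to X+_{FP}FQ$, formed from a $T$-simplicial object $X$ and a map $P\to X$ of rooted objects.
\end{definition}

We say that $g$ \emph{lifts against} $f$ if $g$ has the left lifting property with respect to $f$.

\begin{proposition}\label{prop:attach}
Let $g\colon P\to Q$ be admissible.
\begin{enumerate}
\item If $X\to Y$ is an attachment of $g$, then $Y$ is $T$-simplicial and $Y^+=X^++_{P^+}Q^+$.
\item For each rooted algebra $Z$, the map $g$ lifts uniquely against the counit $RZ\to Z$.
\item For each set $\cg$ of admissible maps there is a set $\cg'$ of attachments of them, of which all their other attachments are pushouts. The maps in $\cg'$ lift against a map $f$ of $s_T\ce$ if and only if those in $\cg$ do so.
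\end{enumerate}
\end{proposition}

\begin{proof}
(1) The formula for $Y^+$ is clear, and in $\ce^{T_n}$ we have
\[
\wh Y_n=T_nX_n+_{T_n\wh P_n}T_n\wh Q_n\cong T_nX_n+_{T_nP_n}T_nQ_n\cong T_nY_n .
\]

(2) A lifting problem gives a map $Y=RZ+_{FP}FQ\to Z$. By (1), this factors uniquely through $RZ$. By uniqueness, the factorization restricts to the identity on $RZ$.

(3) Choose $\kappa$ so that $s_T\ce$ is locally $\kappa$-presentable and $FP$ is a $\kappa$-presentable rooted algebra for every domain $P$ in $\cg$. Each $P\to X$ then factors through a $\kappa$-presentable $T$-simplicial object, so we may take for $\cg'$ the attachments with such a domain. If $g$ lifts against $f$, so do its attachments. Conversely, a lifting problem for $g$ against $f\colon X\to X'$ is solved by lifting the corresponding attachment $X\to X+_{FP}FQ$.
\end{proof}

\begin{notation}
For a simplicial set $K$ and a set $V$ of its vertices, $(K,V)$ denotes the rooted set $P$ with $\wh P=K$, in which $P^+$ consists of the simplices with last vertex in $V$. We put $K^\sharp=(K,K_0)$ and $\Delta^n_+=(\Delta^n,\{n\})$, and write $\partial\Delta^n_+$ and $\Lambda^n_{k,+}$ for the corresponding rooted subsets of $\Delta^n_+$. A map from $\Delta^n_+$ to a rooted set $P$ is an element of $P_n$. An inclusion $(K,V\cap K_0)\to(L,V)$ is admissible just when every simplex of $L$ outside $K$ has its last vertex in $V$.

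A rooted set $W$ and an object $C$ of $\ce$ give a rooted object $W\cdot C$ by taking copowers. We write $\pp$ for the pushout product, both for this action and for the action of simplicial sets. If $w$ is an admissible map of rooted sets, then $w\pp e$ is admissible for every $e\colon C\to C'$ in $\ce$, since pushouts commute with pushouts. For a rooted object $X$, let $X(C)$ be the rooted set obtained by applying $\ce(C,-)$. Then $w\pp e$ lifts against $f\colon X\to Y$ just when $w$ lifts against
\[
f(e)\colon X(C')\to X(C)\times_{Y(C)}Y(C').
\]
\end{notation}

Applying Proposition~\ref{prop:attach}(2) to the last face $(\Delta^{n-1},\emptyset)\cdot C\to\Delta^n_+\cdot C$, we find
\begin{equation}\label{eq:R}
(RZ)_0=Z_0,\qquad (RZ)_n=Z_n\times_{\wh Z_{n-1}}T_{n-1}(RZ)_{n-1}.
\end{equation}
When $\wh Z$ is terminal and $T$ is constant, this is the formula for the comonad in \cite[Theorem~4.3]{FL}.

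\section{Quasi-$T$-categories}\label{sec:quasi}

We write $J$ for the nerve of the free isomorphism, and refer to the weak equivalences of Joyal's model structure as \emph{categorical equivalences}. The following facts will be used freely.
\begin{itemize}
\item The pushout product of an inner anodyne map and a monomorphism is inner anodyne \cite[Corollary~2.3.2.4]{HTT}.
\item Joyal's model structure is cartesian. An inner fibration of quasi-categories is a fibration in it if and only if $\{0\}\to J$ lifts against it, if and only if it induces an isofibration of homotopy categories; see \cite[Section~1]{JT} and \cite[Corollary~2.4.6.5]{HTT}.
\item A right fibration over a Kan complex is a Kan fibration, and a right fibration with contractible fibres is a trivial fibration \cite[Lemmas~2.1.3.3 and~2.1.3.4]{HTT}.
\end{itemize}

\subsection{Horns and hom-spaces}

The monomorphisms of $\ce$ are generated by a set under pushouts, transfinite composites and retracts \cite[Proposition~1.12]{Beke}. Letting $e$ range over such a set, we obtain two sets of admissible maps:
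\begin{align*}
\ci&=\{(\partial\Delta^n_+\to\Delta^n_+)\pp e : n\ge0\},\\
\ch&=\{(\Lambda^n_{k,+}\to\Delta^n_+)\pp e : 0<k<n\}\cup\{(\{0\}^\sharp\to J^\sharp)\pp e\}.
\end{align*}

\begin{definition}
A map of rooted objects is a \emph{trivial fibration} if the maps in $\ci$ lift against it, and an \emph{isofibration} if those in $\ch$ do so. A \emph{quasi-$T$-category} is a $T$-simplicial object whose map to the terminal rooted object $1$ is an isofibration.
\end{definition}

In each case the lifting property then holds for all monomorphisms $e$. The terminal $T$-simplicial object is $R1$ rather than $1$, but by Proposition~\ref{prop:attach}(2) either may be used in the definition. When $\ce=\Set$, a quasi-$T$-category is simply a $T$-simplicial set $X$ in which every inner horn $\Lambda^n_{k,+}\to X$ has a filler.

For a rooted set $X$, let $DX$ be the simplicial set with $(DX)_n=X_{n+1}$, on which $\varphi\colon[m]\to[n]$ acts through its top-preserving extension $[m+1]\to[n+1]$. The last face and the last vertex give a map $DX\to\wh X\times X_0$, where $X_0$ is regarded as discrete. We write $D_xX$ for the fibre over $x\in X_0$, and $X(a;x)$ for the fibre over $(a,x)\in\wh X_0\times X_0$. For example, $D_x(K,V)$ is the slice $K_{/x}$, and $(K,V)(a;x)$ is the right hom-space $\Hom^{\mathrm R}_K(a,x)$.

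\begin{lemma}\label{lem:dec}
Let $f\colon X\to Y$ be a map of rooted sets, and consider
\[
\delta f\colon DX\to DY\times_{\wh Y\times Y_0}(\wh X\times X_0).
\]
The inner horns $\Lambda^n_{k,+}\to\Delta^n_+$ lift against $f$ if and only if $\delta f$ is a right fibration. The maps $\partial\Delta^n_+\to\Delta^n_+$ with $n\geq1$ do so if and only if $\delta f$ is a trivial fibration.
\end{lemma}

\begin{proof}
Maps $K\to D_xX$ correspond to maps $(K\star\Delta^0,\{\infty\})\to X$ sending the cone point $\infty$ to $x$, since this is so when $K$ is a simplex. Now $\Lambda^n_k=(\Lambda^{n-1}_k\star\Delta^0)\cup\Delta^{n-1}$ for $k<n$, and $\partial\Delta^n=(\partial\Delta^{n-1}\star\Delta^0)\cup\Delta^{n-1}$. So the lifting problems against $f$ correspond to those for $\Lambda^{n-1}_k\to\Delta^{n-1}$, with $0<k\le n-1$, and for $\partial\Delta^{n-1}\to\Delta^{n-1}$, against $\delta f$.
\end{proof}

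Let $X$ be a quasi-$T$-category, and let $a\colon C\to T_0X_0$ and $x\colon C\to X_0$ be maps in $\ce$. By the lemma, $X_C(a;x):=X(C)(a;x)$ is a Kan complex. We call it the \emph{hom-space} from $a$ to $x$.

\begin{example}
Let $T$ be constant. The nerve condition of \cite[Theorem~3.7]{FL} says that each $DX(C)\to\wh X(C)$ is a discrete right fibration, and so that inner horns have unique fillers. Hence for $\ce=\Set$ every $T$-category is a quasi-$T$-category. A virtual double category is a quasi-$T$-category just when the functor sending a horizontal morphism to its pair of endpoints is an isofibration; here the morphisms between horizontal morphisms are the unary cells.
\end{example}

\subsection{Cofibrations}

A \emph{cofibration} is a map $X\to Y$ in $s_T\ce$ for which each $X_n\to Y_n$ is a monomorphism. We write $\Dr[n]$ for the representable presheaf on $\Dr$, and $\partial\Dr[n]$ for its subpresheaf of non-surjective maps. These are the first components of $\Delta^n_+$ and $\partial\Delta^n_+$.

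\begin{lemma}\label{lem:EZ}
Let $S\subseteq S'$ in $[\Dr\op,\ce]$. Put $S^{-1}=S$, and let $S^n\subseteq S'$ be generated by $S$ together with the $S'_m$ for $m\le n$. Then $S^{n-1}\to S^n$ is a pushout of $(\partial\Dr[n]\to\Dr[n])\pp(S^{n-1}_n\to S'_n)$.
\end{lemma}

\begin{proof}
As $\ce$ is a left exact localization of a presheaf category, we may assume that $\ce=\Set$. The claim then follows, as for simplicial sets, once we know that each element of $S'$ is uniquely of the form $\sigma^*y$ with $\sigma$ surjective and $y$ non-degenerate. Suppose that $\sigma^*y=\tau^*z$ are two such expressions. The right adjoints $\sigma_*$ and $\tau_*$ are sections lying in $\Dr$. From $y=(\tau\sigma_*)^*z$ we see that $\tau\sigma_*$ is injective, and likewise $\sigma\tau_*$ is injective. So both are identities, and $y=z$. These identities give $\sigma_*\le\tau_*\le\sigma_*$, whence $\sigma=\tau$.
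\end{proof}

\begin{proposition}\label{prop:cof}
Every cofibration is a countable composite of attachments of maps $(\partial\Delta^n_+\to\Delta^n_+)\pp e$ with $e$ a monomorphism. The cofibrations and trivial fibrations form a weak factorization system on $s_T\ce$, generated by $\ci'$.
\end{proposition}

\begin{proof}
Let $X\to Y$ be a cofibration, and apply Lemma~\ref{lem:EZ} to $X^+\subseteq Y^+$. We construct $T$-simplicial objects $X=Y^{-1}\to Y^0\to\cdots$ over $Y$ with $(Y^n)^+=S^n$. Given $Y^{n-1}$, both components of $Y^{n-1}\to Y$ are invertible in degrees less than $n$. Hence the canonical map $\partial\Delta^n_+\cdot Y_n\to Y$ lifts uniquely to $Y^{n-1}$. By uniqueness, the lift is compatible with $\Delta^n_+\cdot S^{n-1}_n\to Y^{n-1}$. Let $Y^n$ be the resulting attachment of $(\partial\Delta^n_+\to\Delta^n_+)\pp(S^{n-1}_n\to Y_n)$. Then $(Y^n)^+=S^n$ by Proposition~\ref{prop:attach}(1). The map from the colimit of the $Y^n$ to $Y$ is invertible on first components, and so is invertible.

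Thus cofibrations lift against trivial fibrations. Conversely, the maps in $\ci'$ are cofibrations, and cofibrations are closed under pushouts, transfinite composites and retracts. The small object argument finishes the proof.
\end{proof}

\subsection{Pushout products}

The following lemma lets us import the combinatorics of inner anodyne maps without redoing it.

\begin{lemma}\label{lem:transfer}
Let $K\subseteq L$ be inner anodyne. Let $\pi\colon L\to\Delta^1$ satisfy $\pi^{-1}(0)\subseteq K$, and let $V$ be the set of vertices over $1$. If the inner horns $\Lambda^n_{k,+}\to\Delta^n_+$ lift against a map of rooted sets, then so does $(K,V)\to(L,V)$.
\end{lemma}

\begin{proof}
Factor the inclusion as $K\to K'\to L$ by the small object argument, using only those inner horns whose last vertex lies in $V$. This adds no vertices. The simplices added in filling a horn $\Lambda^n_k$ all have last vertex $n$. So $(K,V)\to(K',V)$ is a transfinite composite of pushouts of the maps $\Lambda^n_{k,+}\to\Delta^n_+$, and $K'\to L$ is invertible over $\pi^{-1}(0)$.

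A simplex of $L$ whose last vertex is not in $V$ lies entirely in $\pi^{-1}(0)$. Hence $K'\to L$ is an inner fibration, and so has a section under $K$. This makes $(K,V)\to(L,V)$ a retract of $(K,V)\to(K',V)$.
\end{proof}

For $i\colon W\to W'$ and $f\colon X\to Y$, we write $\Map(i,f)$ for the map
\[
\Map(W',X)\to\Map(W,X)\times_{\Map(W,Y)}\Map(W',Y).
\]

\begin{proposition}\label{prop:pp}
Let $i$ be a cofibration and $f$ an isofibration in $s_T\ce$. Then the inner horns and $\{0\}\to J$ lift against $\Map(i,f)$. If $i$ is an attachment of a map in $\ch$, then $\Map(i,f)$ is a trivial fibration.
\end{proposition}

\begin{proof}
We first recall why $(\{0\}\to J)\pp(\partial\Delta^n\to\Delta^n)$ is inner anodyne for $n\ge1$; compare \cite{Ste}. Factor it as an inner anodyne map followed by an inner fibration $p$. Then $p$ is an equivalence of quasi-categories which is bijective on objects. It is therefore a fibration, and so a trivial fibration, and the retract argument applies.

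By Proposition~\ref{prop:cof} we may assume that $i$ is an attachment of some $w\pp e$. Then $\Map(i,f)$ is a pullback of $\Map(F(w\pp e),f)$. A map $j$ of simplicial sets lifts against the latter just when $j\pp w$ lifts against $f(e)$. There are four cases to consider:
\begin{enumerate}
\item $j$ is an inner horn and $w$ is $\partial\Delta^n_+\to\Delta^n_+$;
\item $j$ is $\{0\}\to J$ and $w$ is $\partial\Delta^n_+\to\Delta^n_+$;
\item $j$ is $\partial\Delta^m\to\Delta^m$ and $w$ is an inner horn $\Lambda^n_{k,+}\to\Delta^n_+$;
\item $j$ is $\partial\Delta^m\to\Delta^m$ and $w$ is $\{0\}^\sharp\to J^\sharp$.
\end{enumerate}
In (2) with $n=0$, and in (4) with $m=0$, the map $j\pp w$ is $\{0\}^\sharp\to J^\sharp$ itself. Otherwise its underlying inclusion is inner anodyne, and we apply Lemma~\ref{lem:transfer}. In (1)--(3) we take for $\pi$ the projection to $\Delta^n$, followed by the map sending only the vertex $n$ to $1$. The hypothesis on $\pi^{-1}(0)$ holds because the domain of $w$ contains the last face. In (4) we take $\pi$ to be constant at $1$.
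\end{proof}

In particular, $\Map(X,Z)$ is a quasi-category whenever $Z$ is a quasi-$T$-category.

\section{The model structure}\label{sec:model}

We call a map $f$ of $s_T\ce$ a \emph{weak equivalence} if $\Map(f,Z)$ is a categorical equivalence for every quasi-$T$-category $Z$. With Propositions~\ref{prop:cof} and~\ref{prop:pp} in hand, we can argue in the manner of Cisinski \cite{Cis} and Olschok \cite{Ols}.

\begin{theorem}\label{thm:model}
Let $T$ be an accessible simplicial monad on a Grothendieck topos $\ce$. The cofibrations and weak equivalences define a left proper combinatorial model structure on $s_T\ce$, enriched over Joyal's model structure. The fibrant objects are the quasi-$T$-categories, and the fibrations between them are the isofibrations.
\end{theorem}

\begin{proof}
By a \emph{homotopy} we mean a map $J\cdot X\to Y$. Homotopy equivalences are weak equivalences. Between quasi-$T$-categories the converse holds, by the Yoneda lemma applied to homotopy classes of maps. We make three observations.

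(a) \emph{A trivial fibration $X\to Y$ is a weak equivalence.} Lifting the cofibrations $\emptyset\to Y$ and $X+X\to J\cdot X$ gives a section, and shows it to be a homotopy inverse.

(b) \emph{A cofibration $i$ is a weak equivalence if and only if $\Map(i,Z)$ is a trivial fibration for every quasi-$T$-category $Z$.} Indeed, $\Map(i,Z)$ is a fibration of quasi-categories by Proposition~\ref{prop:pp}. So these \emph{trivial cofibrations} are closed under pushouts and transfinite composites, and they include $\ch'$.

(c) \emph{An isofibration $f$ between quasi-$T$-categories which is a weak equivalence is a trivial fibration.} As $f$ is a homotopy equivalence, each $\Map(W,f)$ is a trivial fibration. For a cofibration $i$, the fibration $\Map(i,f)$ is then trivial by two-out-of-three, and so is surjective on vertices.

Given $f\colon X\to Y$, use the small object argument for $\ch'$ to form a trivial cofibration $Y\to Y'$ to a quasi-$T$-category. Use it again to factor $X\to Y'$ as a trivial cofibration followed by an isofibration $f'$. The assignment $f\mapsto f'$ is an accessible functor. By (a) and (c), $f$ is a weak equivalence just when $f'$ is a trivial fibration. The trivial fibrations are defined by a set of lifting properties, so they form an accessible, accessibly embedded subcategory of the arrow category. The same is therefore true of the weak equivalences. These are also closed under retracts and satisfy two-out-of-three. Together with (a), (b) and Proposition~\ref{prop:cof}, these are the hypotheses of Smith's theorem \cite[Theorem~1.7 and Proposition~1.15]{Beke}, which gives the model structure. It is left proper since all objects are cofibrant.

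Fibrations are isofibrations by (b). Conversely, let $f\colon X\to Y$ be an isofibration between quasi-$T$-categories, and let $i$ be a trivial cofibration. Then $\Map(i,X)$ and $\Map(i,Y)$ are trivial fibrations, so the fibration $\Map(i,f)$ is trivial, and $i$ lifts against $f$. This identifies the fibrant objects and the fibrations between them.

Finally, let $j$ be a monomorphism of simplicial sets and $i$ a cofibration. Then $j\pp i$ is a monomorphism in each degree. The map $\Map(j\pp i,Z)$ is the pullback-power of $\Map(i,Z)$ by $j$, so it is a trivial fibration if $i$ or $j$ is trivial. Now apply (b).
\end{proof}

We write $\cq_T$ for the $\infty$-category presented by this model category. For fibrant $Z$, the space $\cq_T(X,Z)$ is the core of $\Map(X,Z)$. To see this, use the cosimplicial resolution $J^\bullet\cdot X$, where $J^m$ is the nerve of the contractible groupoid on $[m]$, together with \cite[Proposition~1.20]{JT}.

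Let $X$ be a quasi-$T$-category and $C\in\ce$. The \emph{underlying quasi-category} of $X$ at $C$ is $X\un_C=\Map(F(\Delta^0_+\cdot C),X)$. Its $n$-simplices are the maps $(\Delta^n)^\sharp\to X(C)$. From the pushout
\begin{equation}\label{eq:sharp}
(\Delta^{n+1})^\sharp=(\Delta^n)^\sharp+_{(\Delta^n,\emptyset)}\Delta^{n+1}_+
\end{equation}
we see that its right hom-space from $x$ to $y$ is $X_C(\eta x;y)$.

\begin{definition}
A map $f\colon X\to Y$ of quasi-$T$-categories is \emph{fully faithful} if each $X_C(a;x)\to Y_C(fa;fx)$ is a homotopy equivalence. It is \emph{essentially surjective} if each $X\un_C\to Y\un_C$ is so.
\end{definition}

When $\ce=\Set$ it is enough to take $C=1$, as the other cases are products of this one.

\begin{theorem}\label{thm:equivalences}
A map of quasi-$T$-categories is a weak equivalence if and only if it is fully faithful and essentially surjective.
\end{theorem}

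\begin{proof}
Trivial fibrations are fully faithful by Lemma~\ref{lem:dec}. This applies to both projections from the power $Y^J$ to $Y$, so full faithfulness is invariant under homotopy. If $f$ has a homotopy inverse $g$, then $gf$ and $fg$ are fully faithful, and hence so is $f$ by two-out-of-six. Such an $f$ is clearly essentially surjective.

Conversely, let $f$ be fully faithful and essentially surjective. Write $f=ps$ with $s$ a trivial cofibration and $p$ a fibration, and let $r$ be a homotopy inverse of $s$. Then $p$ is essentially surjective, and it is fully faithful because it is homotopic to $fr$. So we may suppose that $f\colon X\to Y$ is an isofibration. We show that each $\partial\Delta^n_+\to\Delta^n_+$ lifts against $f(e)$, for every monomorphism $e\colon C\to C'$.

Each $X\un_C\to Y\un_C$ is a fully faithful and essentially surjective fibration of quasi-categories, hence a trivial fibration. So the fibration $X\un_{C'}\to X\un_C\times_{Y\un_C}Y\un_{C'}$ is trivial. Its surjectivity on vertices is the case $n=0$.

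For $n\ge1$, by Lemma~\ref{lem:dec} it suffices to show that the right fibration $\delta(f(e))$ has contractible fibres. Over a vertex $(a,x)$ of $\wh X(C')\times X_0(C')$, it restricts to
\[
X_{C'}(a;x)\to X_C(ae;xe)\times_{Y_C(fae;fxe)}Y_{C'}(fa;fx).
\]
The map $X_C(ae;xe)\to Y_C(fae;fxe)$ is a right fibration and an equivalence of Kan complexes, so it is a trivial fibration. By two-out-of-three, the displayed right fibration is also an equivalence of Kan complexes, and its fibres are contractible.
\end{proof}

\section{Algebras}\label{sec:alg}

From now on $\ce=\Set$, and $T$ is a finitary simplicial monad.

Let $\cs$ and $\Cati$ be the $\infty$-categories of spaces and of $\infty$-categories. Let $N\colon\Cati\to\Fun(\Delta\op,\cs)$ be the inclusion of the complete Segal spaces, and $\gamma$ its left adjoint. The functor $\gamma$ preserves finite products \cite[Theorem~7.2]{Rezk}. On simplicial sets, seen as degreewise discrete simplicial spaces, it is the localization at the categorical equivalences \cite[Theorem~4.11]{JT}. Thus $\gamma$ preserves any colimit of simplicial sets which is, in each degree, a colimit in $\cs$. This simple observation will take the place of exactness conditions on $T$.

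\begin{lemma}\label{lem:coend}
Let $G$ be a simplicial object in finitary endofunctors of $\Set$, acting on simplicial sets by $(GK)_n=G_nK_n$. There is a natural equivalence
\[
\gamma(GK)\simeq\int^{k\in\Fin}\gamma(Gk)\times(\gamma K)^k
\]
in $\Cati$. In particular, $G$ preserves categorical equivalences.
\end{lemma}

\begin{proof}
The coend $\int^kG_nk\times K_n^k$, formed in $\cs$, is the colimit of $G_n$ over the filtered category $\Fin/K_n$. It is therefore the set $G_nK_n$. Now apply $\gamma$.
\end{proof}

\begin{lemma}\label{lem:pushout}
Let $A$ be an algebra, $K\subseteq L$ simplicial sets, and $K\to A$ a map. Put $P=A+_{TK}TL$.
\begin{enumerate}
\item If $K\to L$ is a categorical equivalence, then so is $A\to P$.
\item Let $W$ be a set of edges of $A$, and let $K\to L$ be $W\cdot\Delta^1\to W\cdot J$. Then $\gamma A\to\gamma P$ is the localization at the edges $t(w,a_1,\dots,a_k)$, where $t\in T_0(1+k)$, $w\in W$ and $a_i\in A_0$.
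\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=A+T(-)$, using the coproduct of algebras; this is of the form considered in Lemma~\ref{lem:coend}. The bar construction for the pushout is a simplicial algebra $[m]\mapsto G(m\cdot K+L)$, augmented over $P$. In degree $n$, it is the coproduct of $T_n(L_n\setminus K_n)$ with the bar construction for $A_n+_{T_nK_n}T_nK_n$, and so it has extra degeneracies. Thus $\gamma P$ is the geometric realization of $[m]\mapsto\gamma G(m\cdot K+L)$. The same holds with $K$ in place of $L$. By Lemma~\ref{lem:coend}, the functor $\gamma A\to\gamma P$ is then an iterated colimit of the functors
\[
\gamma(Gk)\times\gamma(m\cdot K+K)^k\to\gamma(Gk)\times\gamma(m\cdot K+L)^k .
\]
In case (1) these are equivalences. Localizations commute with finite products. So in case (2), each is the localization at the arrows given by an element of $W$ in the last summand of one coordinate, and by identities elsewhere. A colimit of localizations is the localization at the images of the inverted arrows, and these images are the edges in the statement.
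\end{proof}

The next result is a version for $\infty$-categories of the rigidification theorems of Badzioch \cite{Bad} and Bergner \cite{Ber}. The use of monadicity follows \cite[Section~4.5.4]{HA}.

\begin{theorem}\label{thm:alg}
The category of algebras has a combinatorial model structure whose weak equivalences and fibrations are created by Joyal's model structure. Let $\ca_T$ be the $\infty$-category it presents. The forgetful functor $U\colon\ca_T\to\Cati$ is conservative, preserves geometric realizations, and has a left adjoint induced by $T$.
\end{theorem}

\begin{proof}
Filtered colimits of algebras are formed in simplicial sets, and categorical equivalences are closed under them. So Lemma~\ref{lem:pushout}(1) is the acyclicity condition needed to transfer the model structure. Only the claim about realizations remains.

A simplicial object of $\ca_T$ can be represented by a projective cell complex $A^\bullet$ of algebras, whose strict colimit is then its realization \cite[Propositions~1.3.4.24 and~1.3.4.25]{HA}. In a fixed degree $n$, each cell freely adjoins generators. So $A^\bullet_n\cong T_n\circ S$, where $S\colon\Delta\op\to\Set$ is a coproduct of representables. The map $S\to\pi_0S$ is a simplicial homotopy equivalence, and remains one after applying the functor $T_n$. Hence the colimit of $A_n^\bullet$ in $\cs$ is $T_n\pi_0S$, which is degree $n$ of the strict colimit. So $\gamma$ preserves this colimit.
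\end{proof}

\begin{corollary}\label{cor:monadic}
Suppose that $U$ factors as $\ca_T\xrightarrow{H}\cc\xrightarrow{U'}\Cati$, where $\cc$ has geometric realizations and $U'$ is a conservative right adjoint preserving them. If $C\to U'H(TC)$ exhibits $H(TC)$ as free on $C$ for every quasi-category $C$, then $H$ is an equivalence.
\end{corollary}

\begin{proof}
Given Theorem~\ref{thm:alg}, these are the hypotheses of \cite[Corollary~4.7.3.16]{HA}.
\end{proof}

\section{Envelopes}\label{sec:env}

A multicategory is a full submulticategory of the monoidal category it generates. For $\infty$-operads and algebraic patterns, such envelopes are studied in \cite[Section~2.2.4]{HA} and in \cite{HK,BHS}, using explicit formulas for their hom-spaces. For a general $T$ we have no such formula, and $\wh X$ need not be a quasi-category when $X$ is fibrant. Nevertheless we can determine the hom-spaces into objects of $X$, and this is enough.

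\begin{definition}
A \emph{marked algebra} $(A,V)$ is an object $A$ of $\ca_T$ together with a class $V$ of its objects which is closed under equivalence. Marked algebras, with the maps preserving the marked objects, form an $\infty$-category $\cm_T$. A map $f\colon(A,V)\to(A',V')$ is a \emph{virtual equivalence} if $V\to V'$ is surjective up to equivalence, and
\[
A\bigl(t(x_1,\dots,x_k),y\bigr)\to A'\bigl(t(fx_1,\dots,fx_k),fy\bigr)
\]
is an equivalence of spaces for all $t\in T_0(k)$ and all $x_1,\dots,x_k,y\in V$.

The \emph{envelope} $\Env X$ of a $T$-simplicial set $X$ is the algebra $\wh X$, marked by the objects equivalent to some $\eta x$ with $x\in X_0$.
\end{definition}

Represent a marked algebra by a fibrant algebra $A$ and a set $V$ of vertices. Then $(A,V)$ is a rooted algebra in which inner horns have fillers. By Proposition~\ref{prop:attach}(2),
\[
B(A,V):=R(A,V)
\]
is a quasi-$T$-category. Since each $\emptyset\to K^\sharp$ is admissible, its underlying quasi-category is the full subcategory of $A$ on $V$. Write $\varepsilon\colon\wh{B(A,V)}\to A$ for the counit. By \eqref{eq:R},
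\begin{equation}\label{eq:Bhom}
D_xB(A,V)=\varepsilon^*(A_{/x}),\qquad\text{and so}\qquad B(A,V)(a;x)=\Hom^{\mathrm R}_A(\varepsilon a,x).
\end{equation}
We abbreviate $B(A,A_0)$ to $BA$. For $T$ constant and $A$ discrete, this is the nerve described in \cite[Example~3.9]{FL}, which contains the bar resolution of $A$.

\begin{proposition}\label{prop:adj}
These constructions induce an adjunction $\Env\colon\cq_T\rightleftarrows\cm_T:B$. The maps inverted by $B$ are exactly the virtual equivalences.
\end{proposition}

\begin{proof}
The functor $X\mapsto\wh X$ from $s_T\Set$ to algebras has right adjoint $A\mapsto R(A,A_0)$. It sends an attachment of $\partial\Delta^n_+\to\Delta^n_+$ to a pushout of $T\partial\Delta^n\to T\Delta^n$, so it preserves cofibrations. In the same way it sends $\ch'$ to trivial cofibrations. By Theorem~\ref{thm:model}, the right adjoint then preserves fibrations between fibrant objects. This suffices for a Quillen adjunction \cite[Proposition~7.15]{JT}. Hence $\cq_T(X,BA)\simeq\ca_T(\wh X,A)$.

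Now $\Map(X,B(A,V))$ is the full subcategory of $\Map(X,BA)$ on the maps sending $X_0$ into $V$, and it is closed under equivalence. Taking cores gives
\[
\cq_T(X,B(A,V))\simeq\cm_T(\Env X,(A,V)),
\]
naturally in $X$. By the Yoneda lemma $\Env$ inverts weak equivalences, and the induced functor has the stated right adjoint. The last claim follows from \eqref{eq:Bhom} and Theorem~\ref{thm:equivalences}.
\end{proof}

We need three facts about the contravariant model structure on simplicial sets over a base. Right anodyne maps are weak equivalences; a weak equivalence between right fibrations is a fibrewise homotopy equivalence; and a categorical equivalence $j$ of bases induces a Quillen equivalence $j_!\dashv j^*$. See \cite[Proposition~2.1.4.9, Corollary~2.2.3.13 and Remark~2.1.4.11]{HTT}.

\begin{theorem}\label{thm:envelope}
For every finitary simplicial monad $T$ on $\Set$, the functor $\Env\colon\cq_T\to\cm_T$ is fully faithful. Thus $B$ exhibits $\cq_T$ as the localization of $\cm_T$ at the virtual equivalences.
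\end{theorem}

\begin{proof}
Let $X$ be a quasi-$T$-category. Let $j\colon\wh X\to A$ be a fibrant replacement of algebras, and $V$ the induced marking. We must show that the unit $X\to B(A,V)$ is a weak equivalence. It is essentially surjective by the definition of $V$. By Theorem~\ref{thm:equivalences} and \eqref{eq:Bhom}, it remains to show for each $x\in X_0$ that the map
\begin{equation}\label{eq:yoneda}
D_xX\to j^*(A_{/x})
\end{equation}
of right fibrations over $\wh X$ is a fibrewise homotopy equivalence. Here we write $x$ also for $j\eta x$.

Let $S\subseteq X^+$ consist of the simplices with last vertex $x$. The functor $D$ depends only on the first component of a rooted set, preserves colimits, and sends $S$ to $D_xX$. By Lemma~\ref{lem:EZ}, $S$ is obtained from the vertex $x$ by pushouts of the maps $\partial\Dr[n]\to\Dr[n]$ with $n\ge1$. We have $D\Dr[n]=\Delta^n$. A simplex of $\Delta^n$ lies in $D\partial\Dr[n]$ just when it omits some $i<n$, so $D\partial\Dr[n]=\Lambda^n_n$. Hence $\{s_0x\}\to D_xX$ is right anodyne.

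The same argument, applied to $(A,V)$, shows that $\{1_x\}\to A_{/x}$ is right anodyne. So $D_xX\to A_{/x}$ is a contravariant equivalence over $A$. Since $j$ is a categorical equivalence and $A_{/x}\to A$ is a right fibration, its transpose \eqref{eq:yoneda} is a contravariant equivalence over $\wh X$. It is therefore a fibrewise homotopy equivalence.

For the last sentence, a functor with a fully faithful left adjoint is the localization at the maps which it inverts.
\end{proof}

\begin{corollary}\label{cor:recognition}
Suppose that $B'\colon\cm_T\to\cc$ has a fully faithful left adjoint, and inverts exactly the virtual equivalences. Then there is an equivalence $\cq_T\simeq\cc$ carrying $B$ to $B'$.
\end{corollary}

\begin{proof}
Both are localizations of $\cm_T$ at the same maps.
\end{proof}

\begin{example}
Here is a case far from the cartesian one. Let $T$ be the monad for commutative rings, or any finitary monad whose algebras have an underlying group. All algebras are Kan complexes, so $\ca_T$ is the usual homotopy theory of simplicial $T$-algebras, and a marking is a subset of $\pi_0$. The marking of an envelope generates $\pi_0$.

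Consider a virtual equivalence between algebras with non-empty generating markings. It is surjective on $\pi_0$. Translation identifies paths from $a$ to $b$ with paths from $ab^{-1}y$ to a marked object $y$, so it is an equivalence. Applying this to the counit of $\Env\dashv B$, we see that non-empty quasi-$T$-categories amount to simplicial $T$-algebras with a non-empty set of generators of $\pi_0$.
\end{example}

\section{Comparisons}\label{sec:comp}

Each comparison has two steps. We identify $\ca_T$ using Corollary~\ref{cor:monadic}, and then $\cq_T$ using Corollary~\ref{cor:recognition}.

\subsection{Complete Segal $\bbt$-spaces}

Let $\bbt$ be a monad on $\cs$ which preserves sifted colimits. Its \emph{theory} $\ct$ is the opposite of the $\infty$-category of free $\bbt$-algebras on finite sets. The $\bbt$-algebras form the $\infty$-category $\Fun^\times(\ct,\cs)$ of functors preserving finite products \cite[Appendix~B]{GGN}.

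We say that $T$ \emph{presents} $\bbt$ if each $T(k)$ is a Kan complex, and the simplicial category with hom-objects $T(k)^l$ presents the theory $\ct$. Any $T$ with each $T(k)$ Kan presents some $\bbt$; this includes every ordinary finitary monad on $\Set$.

Conversely, every $\bbt$ has a presentation. Model presheaves on $\ct$ by an injective model structure on simplicial presheaves, and let $Z$ be a fibrant object representing the generator. All the $Z^k$ are fibrant and cofibrant, so we may take $T(k)=\Map(Z^k,Z)$.

Reading Definition~\ref{def:rooted} in $\cs$, with the constant monad $\bbt$, we obtain rooted $\bbt$-algebras and \emph{$\bbt$-simplicial spaces}. The simplicial space $DX$ and the fibres $D_xX$ and $X(a;x)$ are defined as before, as is the simplicial space $X\un$ of maps $(\Delta^\bullet)^\sharp\to X$.

\begin{definition}
A $\bbt$-simplicial space $X$ is a \emph{Segal $\bbt$-space} if
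\[
(d_0,d_n)\colon X_n\to X_{n-1}\times_{\bbt X_{n-2}}\bbt X_{n-1}
\]
is an equivalence for all $n\ge2$. It is \emph{complete} if $X\un$ is a complete Segal space.
\end{definition}

The first condition is the nerve condition of \cite{FL}. By pasting pullbacks, it says that $DX\to\wh X$ is a \emph{right fibration} of simplicial spaces, that is, a map right orthogonal to each $\{n\}\to\Delta^n$. By \eqref{eq:sharp} it implies that $X\un$ is a Segal space, with hom-spaces $X(\eta x;y)$.

\begin{theorem}\label{thm:segal}
Let $\bbt$ be a monad on $\cs$ preserving sifted colimits, and let $T$ present it. Then $\cq_T$ is equivalent to the $\infty$-category of complete Segal $\bbt$-spaces.
\end{theorem}

\begin{proof}
\emph{The algebras.} A fibrant algebra $A$ gives a simplicial functor $l\mapsto A^l$. As the $T(k)$ are Kan complexes, this is a functor $\ct\to\Cati$, and we obtain $H\colon\ca_T\to\Fun^\times(\ct,\Cati)$. Evaluation at the generator is a conservative right adjoint. It preserves realizations, since these commute with finite products in $\Cati$. The left Kan extension of $k\mapsto C^k$ along $\Fin\op\to\ct$ has value $\int^kT(k)^l\times C^k$ at $l$. By Lemma~\ref{lem:coend}, applied to the $l$-th cartesian power of $T$, this extension is $H(TC)$. So $H(TC)$ is free on $C$, and $H$ is an equivalence.

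\emph{The functor $B'$.} Since $N$ and $\gamma$ preserve finite products, they induce an adjunction between $\Fun^\times(\ct,\Cati)$ and simplicial $\bbt$-algebras. A marked algebra thus gives a rooted $\bbt$-algebra $(NA,V)$, whose first component consists of the simplices with last vertex in $V$.

The $\bbt$-simplicial spaces form a pullback of presentable $\infty$-categories along left adjoints, and are closed under colimits in rooted $\bbt$-algebras. So there is a coreflection $R$. For inclusions of rooted sets, the pushouts defining admissibility are homotopy pushouts, and the proofs of Proposition~\ref{prop:attach}(1) and~(2) apply unchanged.

Put $Y=B'(A,V):=R(NA,V)$. By \eqref{eq:R}, the map $DY\to\wh Y$ is a pullback of the right fibration $D(NA,V)\to NA$. Also $Y\un$ is the nerve of the full subcategory on $V$. So $Y$ is a complete Segal $\bbt$-space, with $Y(a;y)\simeq A(\varepsilon a,y)$.

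Suppose that a map $X\to Y$ of complete Segal $\bbt$-spaces is surjective on $\pi_0$ in degree $0$ and an equivalence on all the $X(a;x)$. Then $X\un\to Y\un$ is fully faithful and essentially surjective, so $X_0\simeq Y_0$ by completeness. Comparing fibres gives $X_1\simeq Y_1$, and the Segal condition then shows that the map is an equivalence. Every point of $\bbt Y_0$ is homotopic to some $t(x_1,\dots,x_k)$. It follows that $B'$ inverts exactly the virtual equivalences.

\emph{The left adjoint.} The left adjoint of $B'$ sends $X$ to $A=\gamma\wh X$, marked by the image of $X_0$. Write $j\colon\wh X\to NA$ for the unit. By the previous paragraph, it remains to show that each $D_xX\to j^*N(A_{/x})$ is an equivalence.

For $S\colon\Dr\op\to\cs$, the degeneracies give a natural map from the constant simplicial space $S_0$ to $DS$. Both sides preserve colimits in $S$, and for $S=\Dr[n]$ the map is $\{n\}\to\Delta^n$. So it is always left orthogonal to right fibrations. Taking $S$ to be the fibre of $X^+$ over $x$, we find that $D_xX$ corepresents evaluation at $x$ on right fibrations over $\wh X$, with universal element $s_0x$.

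Likewise $N(A_{/x})$ corepresents evaluation at $x$ on right fibrations over $NA$. Pullback along a map inverted by $\gamma$ is an equivalence on $\infty$-categories of right fibrations, by Rasekh's invariance theorem \cite[Section~5]{Ras}. So $j^*N(A_{/x})$ corepresents the same functor as $D_xX$. Our map preserves the universal elements, and so is an equivalence.
\end{proof}

\subsection{Operads}

Let $O$ be an operad in Kan complexes such that each $\Sigma_k$ acts freely on $O(k)$. Let $O^\otimes$ be its operadic nerve, and let $T$ be as in Example~\ref{ex:operad}.

\begin{theorem}\label{thm:operads}
The $\infty$-category $\cq_T$ is equivalent to that of $\infty$-operads over $O^\otimes$. In particular, the free monoid monad gives non-symmetric $\infty$-operads, and the simplicial monad
\[
T_nS=\coprod_k\Sigma_k^{\,n+1}\times_{\Sigma_k}S^k
\]
gives $\infty$-operads.
\end{theorem}

\begin{proof}
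By the operadic nerve, a fibrant algebra determines an $O^\otimes$-algebra in $\Cati$, that is, an $O$-monoidal $\infty$-category. The forgetful functor from these to $\Cati$ is conservative and preserves realizations, and has left adjoint $C\mapsto\coprod_k(O(k)\times C^k)_{h\Sigma_k}$; see \cite[Sections~3.1.3, 3.2.2 and~3.2.3]{HA}. As the actions are free, these homotopy orbits are the strict orbits which make up $TC$. So $\ca_T$ is the $\infty$-category of $O$-monoidal $\infty$-categories.

Let $B'(A,V)$ be the full suboperad of $A^\otimes$ on $V$. Its space of operations $(x_1,\dots,x_k)\to y$ over $t\in O(k)$ is $A(t(x_1,\dots,x_k),y)$. The equivalences of $\infty$-operads are the fully faithful and essentially surjective maps, so $B'$ inverts exactly the virtual equivalences.

An $\infty$-operad over $O^\otimes$ freely generates an $O$-monoidal $\infty$-category, in which it is a full suboperad \cite[Proposition~2.2.4.9 and Remark~2.2.4.10]{HA}. Marking the objects of this suboperad gives a left adjoint to $B'$ with invertible unit.

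The two special cases are the associative operad and the Barratt--Eccles operad; for the first, see \cite[Section~4.1.3]{HA}.
\end{proof}

\begin{remark}
For the free monoid monad, Haderi and \"Unl\"u \cite{HU} call $X$ a quasi-operad if $\wh X$ is a quasi-category. These are exactly our fibrant objects. Indeed, a simplex of $\wh X$ lies in $X^+$ just when its last vertex is a word of length one, so a quasi-operad is a quasi-$T$-category.

For the converse, note that $\wh{R1}$ is the nerve of the category of finite ordinals. An inner horn in $\wh X$ has a unique filler there, which is a planar forest with levels. The decomposition of this forest into trees writes the horn as a product of horns $\Lambda^n_{k,+}\to X$. The product of their fillers fills the original horn.
\end{remark}

\subsection{Algebraic theories}

By a \emph{many-sorted algebraic $\infty$-theory} we mean a small $\infty$-category with finite products, together with a class of objects called sorts. The sorts must be closed under equivalence, and every object must be a finite product of sorts. Morphisms are the functors preserving finite products and sorts. The simplicial monad $\Pi$ of Example~\ref{ex:products} has non-invertible edges, so it is not covered by Theorem~\ref{thm:segal}.

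\begin{theorem}\label{thm:theories}
The $\infty$-category $\cq_\Pi$ is equivalent to that of many-sorted algebraic $\infty$-theories.
\end{theorem}

\begin{proof}
Let $A$ be a fibrant $\Pi$-algebra. The word $(1,2)$ gives a functor $A^2\to A$. The diagonal in $\Pi(1)$ and the projections in $\Pi(2)$ make it right adjoint to the diagonal of $A$, since the triangle identities already hold in $\Pi$. In the same way the empty word gives a terminal object. Maps of algebras preserve this structure. So $U$ factors through the $\infty$-category $\Cati^\times$ of $\infty$-categories with finite products and functors preserving them.

By \cite{Berman}, $\Cati^\times$ is the $\infty$-category of modules over $\Fin\op$ in symmetric monoidal $\infty$-categories. Hence $\Cati^\times\to\Cati$ is a conservative right adjoint preserving realizations.

By Lemma~\ref{lem:coend} we have $\gamma(\Pi C)\simeq\int^k(\Fin/k)\op\times C^k$. This is the oplax colimit of the functor $k\mapsto C^k$ on $\Fin\op$, and so is the total $\infty$-category of the associated cocartesian fibration \cite[Theorem~7.4]{GHN}. Its objects are the finite lists in $C$, and the space of maps from $(c_i)$ to $(d_j)$ is $\prod_j\coprod_iC(c_i,d_j)$. Each list is therefore the product of its entries, and the hom-spaces agree with those in the free completion of $C$ under finite products. So the canonical functor from this completion is an equivalence, and $\ca_\Pi\simeq\Cati^\times$.

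The theories now form a full subcategory of $\cm_\Pi$. It is coreflective: the coreflection $B'$ replaces $A$ by the closure of $V$ under finite products. A functor preserving finite products is fully faithful on this closure just when it is so on maps from products of sorts to sorts. So $B'$ inverts exactly the virtual equivalences.
\end{proof}

\section{Representability}\label{sec:rep}

Hermida \cite{Her} characterized monoidal categories among multicategories by the existence of universal arrows, and deduced that they can be made strict. We end with the corresponding result for an arbitrary finitary simplicial monad $T$ on $\Set$.

Let $X$ be a quasi-$T$-category, and let $w\in X_1$ have source $a\in T_0X_0$ and target $x\in X_0$. Given $t\in T_0(1+k)$ and $\mathbf y\in X_0^k$, we have an edge $t(w,\mathbf y)$ of $\wh X$. For each $z\in X_0$, transport along this edge in the right fibration $D_zX\to\wh X$ gives a map
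\[
X\bigl(t(x,\mathbf y);z\bigr)\to X\bigl(t(a,\mathbf y);z\bigr).
\]

\begin{definition}
The arrow $w$ is \emph{universal} if all these maps are homotopy equivalences. We say that $X$ is \emph{representable} if every element of $T_0X_0$ is the source of a universal arrow.
\end{definition}

Let $(E,V)$ be a fibrant model of $\Env X$. By \eqref{eq:yoneda}, the displayed map is precomposition with $t(w,\mathbf y)$ in $E$, and every arrow $a\to x$ of $E$ comes from $X(a;x)$ up to homotopy. So both notions depend only on the envelope, and are invariant under weak equivalence.

\begin{theorem}\label{thm:coherence}
A quasi-$T$-category is representable if and only if it is weakly equivalent to $BA$ for some strict $T$-algebra $A$ in quasi-categories. The functor $B$ identifies $\ca_T$ with the subcategory of $\cq_T$ consisting of the representable objects and the maps which preserve universal arrows.
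\end{theorem}

\begin{proof}
By \eqref{eq:Bhom}, an arrow $w$ of $BA$ is universal just when $\varepsilon w$ is invertible in $A$. One direction is the Yoneda lemma, and the other holds because operations preserve invertible arrows. The identity of $\varepsilon a$ thus gives a universal arrow with source $a$, and $BA$ is representable.

Now let $X$ be representable, with envelope $(E,V)$, and let $W$ be its set of universal arrows. Every object of $E$ is equivalent to some $a\in T_0X_0$, and a universal arrow with source $a$ is a reflection of $a$ into the full subcategory $E_V$ on $V$. So there is a reflector $\ell\colon E\to E_V$. It is the localization at any class of arrows which it inverts and which contains $W$.

Form the algebra $P=\wh X+_{T(W\cdot\Delta^1)}T(W\cdot J)$. This is a homotopy pushout, so $E\to P$ is the universal map in $\ca_T$ which inverts $W$. By Lemma~\ref{lem:pushout}(2), its underlying functor is the localization at the edges $t(w,a_1,\dots,a_k)$. Each $a_i$ is an operation applied to elements of $X_0$, so each such edge has the form $t'(w,\mathbf y)$. These are inverted by $\ell$, by the definition of universality. Hence the underlying functor of $E\to P$ is $\ell$. If we mark all objects of $P$, then $E\to P$ is a virtual equivalence. By Theorem~\ref{thm:envelope}, we have $X\simeq B(E,V)\simeq BP$.

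Finally take $X=BA$. The counit $E\to A$ inverts $W$, and so factors through $P$. Both $E_V\to P$ and $E_V\to A$ are equivalences, so $P\simeq A$. Thus
\[
\ca_T(A,A')\to\ca_T(E,A')\simeq\cq_T(BA,BA')
\]
is the inclusion of the components consisting of those maps $E\to A'$ which invert $W$. By the first paragraph, these correspond to the maps $BA\to BA'$ which preserve universal arrows.
\end{proof}

\end{document}
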